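\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\sinc}{\operatorname{sinc}}

\title{\bfseries Sharp Type-I Error Bounds for Heavy-Tailed Combination Tests under Asymptotic Dependence in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heavy-tailed combination tests with tail index $\gamma\le1$ are valid as the level $\alpha$ tends to zero when a fixed number $n$ of p-values has a multivariate regularly varying copula. Gui, Mao, Wang and Wang, who proved this, conjectured that $n$ may grow and asked for non-asymptotic bounds. We determine how fast $n$ may grow and give bounds of optimal order. Suppose that the tail dependence function approaches its limit at rate $s^\rho$. For the Pareto transformation with $\gamma<1$, the worst-case relative excess of the type-I error has exact order $\alpha^{\rho/(1+\gamma+\gamma\rho)}$, whatever the value of $n$. For $\gamma=1$, the harmonic mean p-value, the test is uniformly valid if and only if $\log n=o(\alpha^{-\rho/(1+\rho)})$, and we find the order of the worst-case excess for every $n$. The result for $\gamma<1$ and the threshold for $\gamma=1$ extend to arbitrary rates of convergence. The upper bounds apply to $t$ copulas with any correlation matrix, survival Clayton copulas and all extreme value copulas.
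\end{abstract}

\section{Introduction}

\subsection{Background}
The harmonic mean p-value \cite{Wilson} and the Cauchy combination test \cite{LX} test a global null hypothesis by adding heavy-tailed transforms of $n$ dependent p-values. Their validity was first justified for p-values that are asymptotically independent near zero \cite{LX,Fang,GJW}. Gui, Mao, Wang and Wang \cite{GMWW} extended it to all multivariate regularly varying (MRV) copulas. Their main theorem states that, for fixed $n$, the type-I error divided by $\alpha$ converges as $\alpha\to0$ to a limit $q(\gamma)$, which equals one for $\gamma=1$ and is at most one for $\gamma<1$. Chakraborty et al.\ \cite{CGSS} independently proved the calibration of the harmonic mean under MRV, also for fixed $n$. The limit itself goes back to the literature on risk aggregation \cite{BFG,ELW}.

In applications $n$ is often large, and this matters: under arbitrary dependence the harmonic mean needs a correction of order $\log n$ \cite{VW}. The discussion in \cite{GMWW} raises two problems. One is to find general non-asymptotic bounds and rates. The other is the conjecture that the theory survives when $n$ increases slowly as $\alpha$ decreases.

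Recent work treats parts of these problems. Yang and Xue \cite{YX}, following \cite{LX}, let $n$ diverge, under a pairwise condition that excludes asymptotic dependence. Ota \cite{Ota} studies equicorrelated Gaussian statistics at a fixed level as $n\to\infty$. Chen et al.\ \cite{CWWZ} give finite-level inequalities for particular copulas. Liu \cite{Liu} allows asymptotic dependence and obtains second-order expansions in fixed dimension under further structural hypotheses; see also \cite{DK}. Liu points out that a convergence rate on rectangles does not carry over to the rejection region without control of its boundary. We know of no earlier bound for general MRV copulas that is uniform in $n$.

\subsection{Our contributions}
We solve both problems for the type-I error, over the whole valid range $\gamma\le1$. Our only assumption on the dependence is a bound $\eta$ on the remainder in the definition of an MRV copula. Every MRV copula admits such a bound, and for the standard tail-dependent families it does not depend on $n$.

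Theorem~\ref{thm:uniform} is a non-asymptotic form of the validity theorem of \cite{GMWW}, with a constant independent of $n$, $\gamma$, the weights and the copula. Theorem~\ref{thm:less} shows that for $\gamma<1$ the worst-case excess error has the same order in every dimension, and identifies that order. Theorem~\ref{thm:one} shows that the test with $\gamma=1$ is uniformly valid if and only if
\[
(1+\log n)\,\eta\bigl(\alpha(1+\log n)\bigr)\to0,
\]
and gives matching upper and lower bounds on both sides of this threshold.

The proofs write smooth functions of the test statistic as averages of Bonferroni tests with random weights, whose errors are controlled by $\eta$ in any dimension. The tools used to invert this representation are classical. They are Karamata's polynomial method, the one-sided approximation behind the logarithmic Tauberian remainder of Freud and Korevaar (see \cite[Chapters I and VII]{Kor}), and the Beurling--Selberg majorants \cite{Vaaler}. Identity \eqref{eq:rep} is a form of Williamson's inversion formula \cite{Will}. The lower bounds use max-infinitely divisible laws \cite{BR} and the harmonic configuration of Hommel \cite{Hommel}.

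\subsection{Notations}
For $\bx\in[0,\infty)^n$ put $|\bx|=\sum_ix_i$, and let $\|\bx\|_p$ be the $\ell_p$ norm. Products, quotients and powers of vectors are componentwise, and $\bx\not\le\by$ means that $x_i>y_i$ for some $i$. We write $A\lesssim B$ if $A\le KB$ for an absolute constant $K$, and $A\asymp B$ if also $B\lesssim A$. Subscripts list the parameters on which a constant may depend. Throughout, $n\ge2$, $0<\gamma\le1$ and $p=1/\gamma$. All probabilities are taken under the global null, where each p-value is uniform on $(0,1)$.

\section{Heavy-tailed combination test}
We use the test of \cite{GMWW}. Let $\bw$ be positive weights with $|\bw|=1$. Let $F$ be a continuous distribution function that is strictly increasing on its support $[x_0,\infty)$ and whose tail $\overline F$ is regularly varying with index $-\gamma$. Its quantile function is $Q_F$, with $Q_F(0)=x_0$. The combined p-value is
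\[
P_{\rm comb}=\min\Bigl\{1,\;n^{1-\gamma}\,\overline F\Bigl(\frac1n\sum_{i=1}^nX_i\Bigr)\Bigr\},
\qquad X_i=Q_F\Bigl(\bigl(1-\tfrac{P_i}{nw_i}\bigr)^+\Bigr),
\]
and the \emph{scaled type-I error} is $r(\alpha)=\Pr(P_{\rm comb}\le\alpha)/\alpha$.

Except in Section~\ref{sec:other}, $F$ is the Pareto distribution, $\overline F(x)=x^{-\gamma}$ for $x\ge1$. The test then rejects at level $\alpha<1$ exactly when
\begin{equation}\label{eq:test}
\sum_{i=1}^n\max\Bigl(\frac\alpha n,\frac{\alpha w_i}{P_i}\Bigr)^p\ge1.
\end{equation}
For $\gamma=1$ and equal weights, $P_{\rm comb}$ is the harmonic mean of the p-values.

\section{MRV copulas with a common modulus}

\subsection{Definition}
Let $C$ be the copula of $(1-P_1,\dots,1-P_n)$. Its tail dependence function is
\[
D(\bu)=\Pr(P_i\le u_i\text{ for some }i),\qquad\bu\in[0,\infty)^n.
\]
The copula is MRV if $\ell(\bu)=\lim_{s\downarrow0}D(s\bu)/s$ exists for all $\bu$. In that case \cite[Chapter 8]{Beir}
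\[
\ell(\bu)=\int\max_i(u_i\theta_i)\,H^*(\mathrm d\bm\theta),\qquad\int\theta_i\,H^*(\mathrm d\bm\theta)=1,
\]
for a measure $H^*$ on the unit simplex. The limit found in \cite{GMWW} is
\[
q(\gamma)=\int\|\bw\bm\theta\|_p\,H^*(\mathrm d\bm\theta).
\]
It is non-decreasing in $\gamma$, and $q(1)=1$.

\begin{defn}
A \emph{modulus} is a continuous, concave, non-decreasing function $\eta:[0,\infty)\to[0,1]$ with $\eta(0)=0$ and $\eta(1)=1$. The class $\mathscr C_n(\eta)$ consists of the $n$-dimensional MRV copulas such that
\begin{equation}\label{eq:class}
|D(\bu)-\ell(\bu)|\le|\bu|\,\eta(|\bu|)\qquad\text{for all }\bu.
\end{equation}
A \emph{power modulus} is $\eta(s)=\min(1,Ls^\rho)$ with $L\ge1$ and $0<\rho\le1$.
\end{defn}

Condition \eqref{eq:class} is automatic for $|\bu|\ge1$, since $D(\bu)$ and $\ell(\bu)$ both lie in $[0,|\bu|]$. With a power modulus it is the usual second-order condition in the estimation of $\ell$; see \cite{EKS}. We often use the following consequences of concavity:
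\begin{equation}\label{eq:conc}
\min(1,t)\,\eta(s)\le\eta(ts)\le\max(1,t)\,\eta(s),\qquad\eta(s)\ge\min(1,s).
\end{equation}

\subsection{Examples}
\begin{prop}\label{prop:ex}
\begin{enumerate}
\item[(i)] Every MRV copula lies in $\mathscr C_n(\eta)$ for some modulus $\eta$. Each class $\mathscr C_n(\eta)$ is closed under finite mixtures.
\item[(ii)] Every extreme value copula, including independence, has the modulus $\min(1,s)$.
\item[(iii)] One-sided or two-sided p-values from a centered multivariate $t$ vector with $\nu$ degrees of freedom have a power modulus with $\rho=\min(1,2/\nu)$. The constant $L$ depends only on $\nu$, and not on $n$ or the correlation matrix.
\item[(iv)] The survival Clayton copula with parameter $\kappa>0$ has a power modulus with $\rho=\min(1,\kappa)$ and $L$ depending only on $\kappa$.
\end{enumerate}
\end{prop}

\section{Combination test in arbitrary dimension}

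\subsection{Uniform validity}
The dimension enters our bounds through
\[
h=\min\Bigl\{1+\log n,\ \frac1{1-\gamma}\Bigr\},\qquad\delta=h\,\eta(\alpha h).
\]
In particular $h=1+\log n$ when $\gamma=1$. By \eqref{eq:conc}, $\delta\ge\alpha$.

\begin{thm}\label{thm:uniform}
For every modulus $\eta$, every $C\in\mathscr C_n(\eta)$, all weights, all $\gamma\le1$ and all $\alpha\le1/3$,
\[
|r(\alpha)-q(\gamma)|\lesssim
\begin{cases}1/\log(e/\delta),&\delta\le1,\\ \delta,&\delta\ge1.\end{cases}
\]
\end{thm}

By Proposition~\ref{prop:ex}(i), this gives $r(\alpha)\to q(\gamma)$ for each fixed MRV copula. For fixed $\gamma<1$, $h$ is bounded, so the convergence is uniform over all $n$. The tail index may even tend to one: if $\gamma=1-t$ and $\eta(\alpha/t)/t\to0$, the test is still asymptotically valid uniformly in $n$.

To state sharp results, define the \emph{worst-case excess error}
\[
\mathcal E_n(\alpha,\gamma)=\sup\{r(\alpha)-1:\ C\in\mathscr C_n(\eta),\ \bw\}.
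\]

\subsection{Tail index below one}
For $\gamma<1$, let $\eps_*\in(0,1]$ be the unique solution of
\begin{equation}\label{eq:eps}
\eps_*^{1+\gamma}=\eta(\alpha\eps_*^{-\gamma}).
\end{equation}
It does not involve $n$, and it tends to zero with $\alpha$. For a power modulus with $L\alpha^\rho\le1$,
\[
\eps_*=(L\alpha^\rho)^{1/(1+\gamma+\gamma\rho)}.
\]

\begin{thm}\label{thm:less}
For each $\gamma<1$ there are $\alpha_\gamma,K_\gamma>0$ such that, for every modulus $\eta$, every $n\ge2$ and every $\alpha\le\alpha_\gamma$,
\[
\mathcal E_n(\alpha,\gamma)\asymp_\gamma\eps_*.
\]
Moreover, for every $C\in\mathscr C_n(\eta)$ and all weights,
\begin{equation}\label{eq:less}
r(\alpha)\le1-\tfrac12\{1-q(\gamma)\}+K_\gamma\eps_*.
\end{equation}
\end{thm}

Thus any number of p-values is, up to a constant, no worse than two. By \eqref{eq:less}, the test has type-I error at most $\alpha$ as soon as $1-q(\gamma)\ge2K_\gamma\eps_*$.

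\subsection{Tail index one}
At $\gamma=1$ the test has no slack, and the dimension matters.

\begin{thm}\label{thm:one}
There is an absolute constant $\alpha_0>0$ such that the following hold for $\gamma=1$, every modulus $\eta$, every $n\ge2$ and every $\alpha\le\alpha_0$.
\begin{enumerate}
\item[(a)] If $\delta\le1$ and $n\ge\log(1/\delta)$, then $\mathcal E_n(\alpha,1)\asymp1/\log(e/\delta)$.
\item[(b)] If $\delta\ge1$, then $\mathcal E_n(\alpha,1)\asymp\min(\delta,1/\alpha)$.
\item[(c)] If $n\le\log(1/\delta)$ and $\eta$ is a power modulus, then
$\mathcal E_n(\alpha,1)\asymp_\rho n^{-1}(L\alpha^\rho)^{1/(n+\rho)}$.
\end{enumerate}
The lower bounds hold with equal weights. Consequently, for fixed $\eta$ and any $n=n(\alpha)$, as $\alpha\to0$,
\[
\mathcal E_n(\alpha,1)\to0\iff(1+\log n)\,\eta\bigl(\alpha(1+\log n)\bigr)\to0.
\]
For a power modulus this condition reads $\log n=o(\alpha^{-\rho/(1+\rho)})$.
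\end{thm}

For the families in Proposition~\ref{prop:ex}(ii)--(iv), $n$ may therefore be exponential in a power of $1/\alpha$. For example, $\log n=o(\alpha^{-2/(\nu+2)})$ suffices for $t$ statistics with $\nu\ge2$ and arbitrary correlations. The worst-case error, however, decays slowly. With a power modulus and $n$ about $1/\alpha$, it has order $1/\log(1/\alpha)$ for $\gamma=1$, while it is a power of $\alpha$ for every $\gamma<1$.

\subsection{Other transformations}\label{sec:other}
The following corollary covers the truncated Cauchy, half-Cauchy, truncated $t$ and inverse gamma transformations.

\begin{cor}\label{cor:F}
Fix $\eta$, $\gamma\le1$ and $F$ with $\overline F(x)\sim cx^{-\gamma}$ for some $c>0$. Let $\alpha\to0$, and let $n$, $\bw$ and $C\in\mathscr C_n(\eta)$ vary with $\alpha$. If $\gamma=1$, assume that $\delta\to0$. Then $r(\alpha)-q(\gamma)\to0$. Under the condition for $\gamma=1$, the scaled type-I error of the standard Cauchy combination test has upper limit at most one.
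\end{cor}

\begin{rem}
Regular variation of $\overline F$ alone is not enough once $n$ grows. Take $x_0\ge0$, $\overline F(x)\sim(\log x)/x$, independent p-values, equal weights and $n=\lceil1/\alpha\rceil$. Then $\delta\to0$. The test rejects whenever some $X_i$ exceeds $nx_\alpha$, where $\overline F(x_\alpha)=\alpha$. This has probability asymptotic to $\log(nx_\alpha)/x_\alpha\sim2\alpha$.
\end{rem}

\section{Discussion}
Under the MRV assumption, validity extends to all $n$ when $\gamma<1$, and up to an explicit threshold when $\gamma=1$. This qualifies the recommendation of $\gamma=1$ in \cite{GMWW}: when $n$ is large and the dependence is unknown, a smaller tail index has a much stronger guarantee.

Our rates are sharp over the class $\mathscr C_n(\eta)$. A particular copula may behave far better, as the expansions in \cite{Liu} show, and we have not optimized the constants. The lower bound in Theorem~\ref{thm:less} puts a fixed share of the weight on two p-values, so equal weights may allow a better rate for large $n$. For $\gamma=1$, $n<\log(1/\delta)$ and a modulus that is not a power, we prove only the upper bound of Theorem~\ref{thm:uniform}. We have not studied power in growing dimension.

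\appendix
\renewcommand{\thesection}{S\arabic{section}}
\bigskip
\begin{center}\Large\bfseries Proofs of theoretical results\end{center}

\section{Proof of Proposition~\ref{prop:ex}}
Both $D$ and $\ell$ are non-decreasing and $1$-Lipschitz for $|\cdot|$. On $[0,1]^n$ both lie between $\max_iu_i$ and $|\bu|$.

(i) By equicontinuity, $D(s\bu)/s\to\ell(\bu)$ uniformly on the unit simplex. Hence
\[
\eta_0(s)=\sup_{0<|\bu|\le s}|D(\bu)-\ell(\bu)|/|\bu|
\]
is at most one and tends to zero with $s$. Take for $\eta$ the least concave majorant of $\max\{\eta_0(s),\min(1,s)\}$. The second assertion holds because $D$ and $\ell$ are affine in $C$.

(ii) Let $|\bu|\le1$. If $\max_iu_i\ge1/4$, then for any MRV copula
\begin{equation}\label{eq:ev1}
|D(\bu)-\ell(\bu)|\le|\bu|-\tfrac14\le|\bu|^2.
\end{equation}
Otherwise $\tilde u_i=-\log(1-u_i)$ satisfies $u_i\le\tilde u_i\le u_i+\frac23u_i^2\le\frac76u_i$. Since $x-x^2/2\le1-e^{-x}\le x$, we get
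\begin{equation}\label{eq:ev2}
|1-e^{-\ell(\tilde\bu)}-\ell(\bu)|\le\tfrac23|\bu|^2.
\end{equation}
For an extreme value copula, $D(\bu)=1-e^{-\ell(\tilde\bu)}$.

(iii), (iv) In both cases $\{P_i\le u\}=\{W\le b(u)A_i\}$ for $u\le1/4$, where $b(u)\to0$ as $u\to0$. Here $W$ is independent of the identically distributed variables $A_i\ge0$, and
\[
\E A_i=1,\qquad\E A_i^{1+\rho}<\infty,\qquad\Pr(W\le x)=x+O(x^{1+\rho})\quad(x\ge0).
\]
For $t$ statistics $N_i/\sqrt{\chi^2_\nu/\nu}$, take $W$ proportional to $(\chi^2_\nu)^{\nu/2}$ and $A_i$ proportional to $(N_i^+)^\nu$ or $|N_i|^\nu$. For the Clayton model write $P_i=(1+E_i/G)^{-1/\kappa}$, with independent standard exponentials $E_i$ and an independent gamma variable $G$ of shape $1/\kappa$. Take $W$ proportional to $G^{1/\kappa}$ and $A_i$ proportional to $E_i^{1/\kappa}$.

Put $\ell(\bu)=\E\max_iu_iA_i$. Conditioning on the $A_i$ gives
\[
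D(\bu)=\ell\bigl(b(u_1),\dots,b(u_n)\bigr)+O\Bigl(\sum_ib(u_i)^{1+\rho}\Bigr),
\]
with a constant depending only on $\nu$ or $\kappa$. The case of one nonzero coordinate shows that $b(u)=u+O(u^{1+\rho})$. Hence $|D(\bu)-\ell(\bu)|\le L|\bu|^{1+\rho}$ for $|\bu|\le1/4$. After enlarging $L$, this holds for all $\bu$.\qed

\section{Common lemmas for all theorems}

\subsection{Reduction for the upper bounds}\label{sec:red}
Fix $C\in\mathscr C_n(\eta)$ and $\bw$, and write $q=q(\gamma)$. Fix numbers
\[
\alpha\le a\le3\alpha\le\eps\le1.
\]
For $\by\in[0,\infty)^n$ put $\hat y_i=y_i1\{y_i>\eps w_i\}$, so that $|\by|-\eps\le|\hat\by|\le|\by|$. We use three measures, each restricted to $[0,\infty)^n\setminus\{\mathbf0\}$:
\begin{itemize}
\item $\mu_a$ is $a^{-1}$ times the law of $\hat{\mathbf Y}$, where $Y_i=(aw_i/P_i)^p$;
\item $\mu^*$ is the image of $R^{-2}\dd R\,H^*(\mathrm d\bm\theta)$, $R>0$, under $(R,\bm\theta)\mapsto(R\bw\bm\theta)^p$;
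\item $\mu$ is the image of $\mu^*$ under $\by\mapsto\hat\by$.
\end{itemize}
Integration over $R$ gives
\begin{equation}\label{eq:mustar}
\mu^*(y_i>s)=w_is^{-\gamma},\qquad\mu^*(|\by|>s)=qs^{-\gamma}.
\end{equation}

Put $v_i(x)=w_i\max(x,\eps w_i)^{-\gamma}$, and note that $v_i\le\eps^{-\gamma}\le1/a$. For $\bx\ge\mathbf0$ let $\mathbf v=(v_i(x_i))_i$. Then $\mu_a(\bz\not\le\bx)=D(a\mathbf v)/a$ and $\mu(\bz\not\le\bx)=\ell(\mathbf v)$. So $\mu_a$ and $\mu$ are finite, and they have the same marginal tails:
\begin{equation}\label{eq:marg}
\mu_a(z_i>x)=\mu(z_i>x)=v_i(x).
\end{equation}
By \eqref{eq:class}, the difference $\Delta(\bx)=(\mu_a-\mu)(\bz\not\le\bx)$ satisfies
\begin{equation}\label{eq:Delta}
|\Delta(\bx)|\le\sigma\,\eta(a\sigma),\qquad\sigma=\sum_iv_i(x_i).
\end{equation}

Let $J(a)=\mu_a(|\bz|>1)$ and $\alpha'=(1+2\eps)\alpha\in[\alpha,3\alpha]$. Then
\begin{equation}\label{eq:sand}
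J(\alpha)\le r(\alpha)\le(1+2\eps)J(\alpha').
\end{equation}
The first inequality is clear from \eqref{eq:test}. For the second, \eqref{eq:test} implies $\sum_i(\alpha w_i/P_i)^p>1-\alpha$. With $a=\alpha'$ this gives $|\hat{\mathbf Y}|>(1+2\eps)(1-\alpha)-\eps\ge1$. It therefore suffices to estimate $J(a)$.

\begin{lem}\label{lem:random}
Let $\xi_1,\dots,\xi_n\ge0$ be independent with $\Pr(\xi_i<x)=f(x)\le\lambda x$, where $\lambda\ge1$. Then
\[
\E|\Delta(\bm\xi)|\lesssim\lambda^2\eps^{-2}\delta.
\]
If $\gamma<1$, then also
\[
\E|\Delta(\bm\xi)|\lesssim_\gamma\lambda^\gamma(1+\lambda\eps)^\gamma\,\eta(\alpha\eps^{-\gamma}).
\]
\end{lem}

\begin{proof}
Let $\sigma=\sum_iv_i(\xi_i)$ and $m=\E\sigma$. The summands are independent and at most $\eps^{-\gamma}$, so $\E\sigma^2\le m^2+\eps^{-\gamma}m$. By \eqref{eq:conc}, $\eta(a\sigma)\le3\eta(\alpha M)(1+\sigma/M)$ for any $M>0$. Hence \eqref{eq:Delta} gives
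\begin{equation}\label{eq:mom}
\E|\Delta(\bm\xi)|\le3\eta(\alpha M)\,m\,\{1+(m+\eps^{-\gamma})/M\}.
\end{equation}
If $\gamma<1$, then $m\le\E\xi_1^{-\gamma}\le\lambda^\gamma/(1-\gamma)$, and the choice $M=\eps^{-\gamma}$ proves the second bound.

For any $\gamma\le1$ we have $x^{-\gamma}\le1+x^{-1}$. Also, for $t\le1$,
\[
\E\max(\xi_i,t)^{-1}=\int_t^\infty f(x)x^{-2}\dd x\le1+\lambda\log(1/t).
\]
Thus $m\le2+\lambda\sum_iw_i\log\{1/(\eps w_i)\}\le2+\lambda\log(n/\eps)$. The two estimates of $m$ together give $m\le3\lambda h/\eps$. Taking $M=h$ in \eqref{eq:mom} proves the first bound.
\end{proof}

\subsection{Construction of copulas for the lower bounds}
\begin{lem}\label{lem:build}
Let $\Lambda$ and $\Lambda_0$ be measures on $[0,\infty)^n\setminus\{\mathbf0\}$, each giving $\{y_i>x\}$ the mass $w_i/x$ for all $i$ and $x>0$. Suppose that $\Lambda_0(tA)=\Lambda_0(A)/t$ for all $t>0$ and Borel sets $A$, and that for all $\bx\in(0,\infty]^n$,
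\begin{equation}\label{eq:hyp}
|(\Lambda-\Lambda_0)(\by\not\le\bx)|\le\tfrac16\,\sigma\,\eta(\alpha\sigma),\qquad\sigma=\sum_iw_i/x_i.
\end{equation}
If $\Lambda(\|\by\|_p\ge1)\ge1+d$ with $0\le d\le1$, then some $C\in\mathscr C_n(\eta)$ has $r(\alpha)\ge1+d-2\alpha$ for the weights $\bw$.
\end{lem}

\begin{proof}
Take a Poisson process with intensity $\alpha\Lambda$, and let $M_i$ be the largest $i$th coordinate of its points. Then $P_i=1-\exp(-\alpha w_i/M_i)$ is uniform, and $\alpha w_i/P_i\ge M_i$. So \eqref{eq:test} holds whenever some point has $\|\by\|_p\ge1$. This has probability at least $1-e^{-\alpha(1+d)}\ge\alpha(1+d-2\alpha)$.

It remains to check \eqref{eq:class} for the stable tail dependence function $\ell(\bu)=\Lambda_0(\by\not\le\bw/\bu)$; this also shows that the copula is MRV. As in \eqref{eq:ev1}, we may assume $|\bu|\le1$ and $\max_iu_i<1/4$. Then $D(\bu)=1-e^{-A}$, where $A=\alpha\Lambda(\by\not\le\alpha\bw/\tilde\bu)$. By \eqref{eq:hyp} and \eqref{eq:conc},
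\[
|A-\ell(\tilde\bu)|\le\tfrac16|\tilde\bu|\eta(|\tilde\bu|)\le\tfrac13|\bu|\eta(|\bu|).
\]
Adding \eqref{eq:ev2} and using $|\bu|\le\eta(|\bu|)$ gives \eqref{eq:class}.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:pf1}
Write $\sinc x=\sin(\pi x)/(\pi x)$. We use two known facts.
\begin{itemize}
\item There is an odd entire function $V$ of exponential type at most $2\pi$, real on $\mathbb R$, such that $|V|\le1$ and $|V-\operatorname{sgn}|\le\sinc^2$ on $\mathbb R$, and $V'\in L^1(\mathbb R)$ \cite[Lemma 5 and Theorem 6]{Vaaler}.
\item Bernstein's inequality: if $b$ is entire of exponential type at most $2\pi$, then $\|b'\|\le2\pi\|b\|$ in $L^\infty(\mathbb R)$ and in $L^1(\mathbb R)$ \cite[Chapter 11]{Boas}.
\end{itemize}

Put $b_\pm=(1+V\pm\sinc^2)/2$. Then $b_-\le1_{(0,\infty)}\le b_+$ and $b_+-b_-=\sinc^2$. For an integer $1\le T\le1/(3\alpha)$, take $\eps=1/T$ in Section~\ref{sec:red} and define
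\[
G_\pm(v)=b_\pm\bigl(T(1-2v)\bigr),\qquad g_\pm(s)=G_\pm(2^{-s}).
\]
Then $g_-\le1_{(1,\infty)}\le g_+$. Since $\sinc$ vanishes at $\pm T$, we have $g_\pm(0)=0$ and $g_\pm(\infty)=1$. By Bernstein's inequality, for $j\ge1$,
\begin{equation}\label{eq:bern}
\|G_\pm^{(j)}\|_\infty\lesssim(4\pi T)^j,\qquad\|G_\pm^{(j)}\|_1\lesssim(4\pi T)^{j-1}.
\end{equation}

\emph{Step 1: smoothing.} We have $(g_+-g_-)(s)=\sinc^2x$ with $x=T(1-2^{1-s})$. For $s\le1/2$, $|x|\gtrsim T$ and $|\sin\pi x|\le\pi|x+T|\lesssim Ts$. For $s\ge1/2$, $|x|\gtrsim T\min(1,|s-1|)$. Therefore
\[
(g_+-g_-)(s)\lesssim\phi(s):=\min(s^2,T^{-2})+\frac{1\{s\ge1/2\}}{(1+T|s-1|)^2}.
\]
If $s\le s'\le s+1/T$, then $\phi(s)\le4\phi(s')$. So by \eqref{eq:mustar},
\[
\int(g_+-g_-)(|\bz|)\dd\mu\lesssim\int_0^\infty\phi(s)\,\gamma s^{-1-\gamma}\dd s\lesssim\frac1T.
\]
Also $q(1+\eps)^{-\gamma}\le\mu(|\bz|>1)\le q$. It follows that
\begin{equation}\label{eq:smooth}
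|J(a)-q|\lesssim\frac1T+\max_{g\in\{g_-,g_+\}}\Bigl|\int g(|\bz|)\dd(\mu_a-\mu)\Bigr|.
\end{equation}

\emph{Step 2: random thresholds.} Let $(g,G)$ be either pair $(g_\pm,G_\pm)$. The function $g-1$ and its derivatives decay exponentially. Integrating one coordinate at a time gives $\int_{\bx\ge\bz}g^{(n)}(|\bx|)\dd\bx=(-1)^n\{g(|\bz|)-1\}$. Subtracting this from the case $\bz=\mathbf0$, we obtain
\begin{equation}\label{eq:rep}
g(|\bz|)=(-1)^{n+1}\int_{[0,\infty)^n}g^{(n)}(|\bx|)\,1\{\bz\not\le\bx\}\dd\bx.
\end{equation}
By Fubini's theorem,
\begin{equation}\label{eq:fub}
\Bigl|\int g(|\bz|)\dd(\mu_a-\mu)\Bigr|\le\int|g^{(n)}(|\bx|)|\,|\Delta(\bx)|\dd\bx.
\end{equation}
Recall that $(v\partial_v)^n=\sum_{j=1}^nS(n,j)v^j\partial_v^j$, where the Stirling numbers satisfy $S(n,j)\le j^n/j!$. With $c=\log2$ this gives
\begin{equation}\label{eq:stir}
|g^{(n)}(s)|\le\sum_{j=1}^n\frac1{j!}\,(cj)^ne^{-cjs}\,|G^{(j)}(e^{-cs})|.
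\end{equation}
Now $(cj)^ne^{-cj|\bx|}$ is the density of $n$ independent exponential variables with rate $cj\le j$. By \eqref{eq:bern} and Lemma~\ref{lem:random} with $\lambda=j$, the right side of \eqref{eq:fub} is at most a constant times
\[
\sum_{j\ge1}\frac{(4\pi T)^j}{j!}\,j^2T^2\delta\lesssim e^{13T}\delta.
\]

Together with \eqref{eq:smooth} and \eqref{eq:sand}, this proves
\[
|r(\alpha)-q|\lesssim T^{-1}+e^{13T}\delta.
\]
Choose $T=\max\{1,\lfloor\frac1{14}\log(1/\delta)\rfloor\}$. This is at most $1/(3\alpha)$ because $\delta\ge\alpha$, and the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:less}}
Write $\eps=\eps_*$. By \eqref{eq:eps} and \eqref{eq:conc}, $\eps\ge\alpha^{1/(1+2\gamma)}$. So $\eps/\alpha$ exceeds any prescribed constant once $\alpha_\gamma$ is small enough. In particular we may assume $\eps\ge3\alpha$.

\subsection{Upper bound}
We prove \eqref{eq:less}, which implies the upper bound on $\mathcal E_n$ because $q\le1$. If $\eps>1/2$, then \eqref{eq:less} follows from Theorem~\ref{thm:uniform}, since $\delta\le1/(1-\gamma)$. So assume $\eps\le1/2$, and use the notation of Section~\ref{sec:red}.

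For $f$ as in Lemma~\ref{lem:random}, define
\[
\mathcal D_f(\bz)=\sum_if(z_i)-1+\prod_i\{1-f(z_i)\}.
\]
We have $1-\prod_i\{1-f(z_i)\}=\Pr(\bz\not\le\bm\xi)$. Hence \eqref{eq:marg}, Lemma~\ref{lem:random} and \eqref{eq:eps} give
\begin{equation}\label{eq:Df}
\Bigl|\int\mathcal D_f\dd(\mu_a-\mu)\Bigr|=|\E\Delta(\bm\xi)|\lesssim_\gamma\lambda^\gamma(1+\lambda\eps)^\gamma\eps^{1+\gamma}.
\end{equation}
The plan is to bound every error term by $O(\eps)$ plus a small multiple of the slack $1-q$.

\emph{Step 1: one coordinate close to the threshold.} Let $\eps\le t\le1/2$ and $Q_i=|\bz|-z_i$. Put
\[
A_t(\bz)=\#\{i:1-t<z_i\le1,\ Q_i\ge t/2\}.
\]
We claim that
\begin{equation}\label{eq:At}
\int A_t\dd\mu_a\lesssim_\gamma t^{1-\gamma}(1-q)+t^{-\gamma}\eps^{1+\gamma}.
\end{equation}
For $0\le u\le1$ define
\[
f_u(x)=\tfrac12(1-e^{-x/t})+\tfrac121\{x>1\}+\tfrac u21\{1-t<x\le1\}.
\]
Each $f_u$ is a left-continuous distribution function with $f_u(x)\le x/t$. Differentiating in $u$ gives
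\[
\mathcal D_{f_1}-\mathcal D_{f_0}=\frac12\sum_{i:\,1-t<z_i\le1}\int_0^1\Bigl[1-\prod_{j\ne i}\{1-f_u(z_j)\}\Bigr]\dd u.
\]
The bracket lies between $1-\exp\{-\frac12(1-e^{-Q_i/t})\}$ and $\min(1,Q_i/t)$. The lower bound shows that $A_t\lesssim\mathcal D_{f_1}-\mathcal D_{f_0}$.

We use the upper bound to integrate against $\mu$. Put $\bm\vartheta=\bw\bm\theta$ and consider $\bz=\hat\by$ with $\by=(R\bm\vartheta)^p$. The set of $R$ for which $1-t<z_i\le1$ has $R^{-2}\dd R$-measure at most $\vartheta_i\{(1-t)^{-\gamma}-1\}\le2t\vartheta_i$. On that set $R\vartheta_i\le1$, so $Q_i^\gamma\le\sum_{j\ne i}R\vartheta_j\le(|\bm\vartheta|-\vartheta_i)/\vartheta_i$. Since $\min(1,x)\le\min(1,x^\gamma)$,
\begin{align*}
\int(\mathcal D_{f_1}-\mathcal D_{f_0})\dd\mu
&\le t\int\sum_i\min\{\vartheta_i,\ t^{-\gamma}(|\bm\vartheta|-\vartheta_i)\}\dd H^*\\
&\le2t^{1-\gamma}\int(|\bm\vartheta|-\|\bm\vartheta\|_\infty)\dd H^*.
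\end{align*}
In the last step we used the second entry of the minimum for one largest coordinate and the first entry for the others. Moreover,
\[
\|\bm\vartheta\|_p\le|\bm\vartheta|^\gamma\|\bm\vartheta\|_\infty^{1-\gamma}\le\gamma|\bm\vartheta|+(1-\gamma)\|\bm\vartheta\|_\infty,
\]
so the last integral is at most $(1-q)/(1-\gamma)$. Applying \eqref{eq:Df} to $f_0$ and $f_1$ with $\lambda=1/t$ proves \eqref{eq:At}.

Now let $\tau\le1/2$ be a power of two, to be chosen in terms of $\gamma$, and put
\[
B(\bz)=1\{|\bz|>1\}\,\#\{i:1-\tau<z_i\le1\}.
\]
If an index counted by $B$ has $1-z_i\ge\eps$, then $t/2\le1-z_i<t$ for some power of two $t\in(\eps,\tau]$. In that case $Q_i>t/2$, so the index is counted by $A_t$. The remaining indices contribute at most $(1-\eps)^{-\gamma}-1\le2\eps$ to $\int B\dd\mu_a$, by \eqref{eq:marg}. Summing \eqref{eq:At} over these $t$ gives, with a constant independent of $\tau$,
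\begin{equation}\label{eq:B}
\int B\dd\mu_a\lesssim_\gamma\tau^{1-\gamma}(1-q)+\eps.
\end{equation}

\emph{Step 2: smoothing.} Fix a smooth non-decreasing function $\chi$ that equals $0$ on $[0,1-\tau]$ and $1$ on $[1,\infty)$. Then
\begin{equation}\label{eq:pt}
1\{|\bz|>1\}-\sum_i1\{z_i>1\}\le\chi(|\bz|)-\sum_i\chi(z_i)+B(\bz).
\end{equation}
If $|\bz|>1$, this holds because $\chi\le1$. If $|\bz|\le1$, at most one coordinate exceeds $1-\tau$, and it holds because $\chi$ is monotone.

Define
\[
\Psi_s(\bz)=\sum_i\min(z_i,s)-\min(|\bz|,s)\ge0,\qquad\psi(s)=\int\Psi_s\dd\mu_a,\qquad\psi^*(s)=\int\Psi_s\dd\mu^*.
\]
By \eqref{eq:mustar}, $\psi^*(s)=(1-q)s^{1-\gamma}/(1-\gamma)$. From $\chi(x)=\int_0^\infty\chi''(s)(x-s)^+\dd s$ we get $\chi(|\bz|)-\sum_i\chi(z_i)=\int\chi''(s)\Psi_s(\bz)\dd s$. Also $\sum_i\mu_a(z_i>1)=1$ by \eqref{eq:marg}. Integrating \eqref{eq:pt} therefore gives
\begin{equation}\label{eq:J}
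J(a)-1\le\int\chi''\psi\dd s+\int B\dd\mu_a.
\end{equation}
Integration by parts shows that
\begin{equation}\label{eq:slack}
\int\chi''\psi^*\dd s=-(1-q)\int\chi'(s)s^{-\gamma}\dd s\le-(1-q).
\end{equation}

\emph{Step 3: comparison of $\psi$ and $\psi^*$.} For an integer $j\ge1$, let $\mathcal D_j$ denote $\mathcal D_f$ with $f(x)=1-e^{-jx}$. Then $\mathcal D_j(\bz)=j^2\int_0^\infty e^{-js}\Psi_s(\bz)\dd s$. The partial derivatives of $\mathcal D_j$ at $\bz$ lie between $0$ and $j\min(1,j|\bz|)$. Thus
\[
0\le\mathcal D_j(\by)-\mathcal D_j(\hat\by)\le j\eps\min(1,j|\by|),
\]
and the right side has $\mu^*$-integral at most $j^{1+\gamma}\eps/(1-\gamma)$. Combining this with \eqref{eq:Df} gives
\begin{equation}\label{eq:lap}
\Bigl|\int_0^\infty e^{-js}(\psi-\psi^*)\dd s\Bigr|\lesssim_{\gamma,j}\eps.
\end{equation}
Apply Weierstrass's theorem to $e^s\chi''(s)$ as a function of $e^{-s}\in[0,1]$. It gives a finite sum, depending only on $\tau$, with
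\[
\Bigl|\chi''(s)-\sum_{j\ge1}c_je^{-js}\Bigr|\le\tau e^{-s}\qquad(s\ge0).
\]
Since $\psi,\psi^*\ge0$, it follows from \eqref{eq:lap} that
\[
\int\chi''(\psi-\psi^*)\dd s\le O_{\gamma,\tau}(\eps)+\tau\int e^{-s}(\psi+\psi^*)\dd s
\le O_{\gamma,\tau}(\eps)+2\tau\,\Gamma(1-\gamma)(1-q).
\]
Insert this, \eqref{eq:B} and \eqref{eq:slack} into \eqref{eq:J}. The result is
\[
J(a)-1\le-(1-q)\{1-O_\gamma(\tau^{1-\gamma})\}+O_{\gamma,\tau}(\eps).
\]
Fix $\tau$ so small that the factor in braces is at least $1/2$. Then \eqref{eq:sand} gives \eqref{eq:less}.

\subsection{Lower bound}
Choose weights with $w_1,w_2\ge1/3$. Let $\Lambda_0$ have density $w_iy^{-2}$ on the $i$th coordinate axis, for each $i$, and no other mass. Put
\[
t=\eps^\gamma/2,\qquad\beta=\gamma t^p=\gamma2^{-p}\eps,\qquad d=\beta/54.
\]
The interval $(1-\beta,1)$ on the first axis has mass at least $\beta/3$. The interval $(t,2t)$ on the second axis has mass at least $1/3$. Remove from these intervals submeasures $d\,m_1$ and $d\,m_2$, where $m_1,m_2$ are probability measures. Then add $d\,(m_1\otimes m_2)$ in the plane of the first two coordinates. The resulting measure $\Lambda$ has the same marginal tails as $\Lambda_0$.

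The removed points have norm less than one. The added points satisfy $y_1^p+y_2^p\ge1-p\beta+t^p=1$. Thus $\Lambda(\|\by\|_p\ge1)=1+d$.

The left side of \eqref{eq:hyp} equals $d\,m_1((x_1,\infty))\,m_2((x_2,\infty))$. This is at most $d$, and it vanishes unless $x_2<\eps^\gamma$. In the latter case $\sigma\ge\eps^{-\gamma}/3$, so by \eqref{eq:conc} and \eqref{eq:eps},
\[
\sigma\eta(\alpha\sigma)\ge\tfrac19\eps^{-\gamma}\eta(\alpha\eps^{-\gamma})=\eps/9\ge6d.
\]
Lemma~\ref{lem:build} gives $\mathcal E_n(\alpha,\gamma)\ge d-2\alpha\gtrsim_\gamma\eps$ when $\alpha_\gamma$ is small enough.\qed

\section{Proof of Theorem~\ref{thm:one}}
Here $\gamma=p=q=1$. In case (c) put $\Theta=(L\alpha^\rho)^{1/(n+\rho)}$. In that case $\delta<1$, so $\Theta<1$. Moreover $\rho/(n+\rho)\le1/3$ and $n\le\log(1/\alpha)$, which give
\begin{equation}\label{eq:Theta}
\Theta/n\ge\alpha^{1/3}/\log(1/\alpha)\ge\alpha.
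\end{equation}

\subsection{Upper bounds}
The upper bounds in (a) and (b) follow from Theorem~\ref{thm:uniform} and $r(\alpha)\le1/\alpha$.

For (c) we estimate \eqref{eq:fub} more carefully, taking $T\ge n$. By \eqref{eq:Delta} and convexity,
\[
|\Delta(\bx)|\le3L\alpha^\rho n\sum_iv_i(x_i)^{1+\rho},\qquad\text{and}\qquad\sum_i\int_0^\infty v_i(x)^{1+\rho}\dd x=(1+1/\rho)T^\rho.
\]
In the $i$th term, integrate first over the other $n-1$ coordinates. This bounds the right side of \eqref{eq:fub} by $3(1+1/\rho)L\alpha^\rho nT^\rho I$, where
\[
I=\int_0^\infty|g^{(n)}(s)|\frac{s^{n-2}}{(n-2)!}\dd s.
\]
Now use \eqref{eq:stir}. A term with $j<n$ contributes at most $\|G^{(j)}\|_\infty/(j-1)!$ to $I$. For $j=n$, substitute $v=e^{-cs}$. Since $e^{-x}x^k/k!\le1$ for all $x\ge0$,
\[
v^{n-1}\frac{(\log(1/v))^{n-2}}{(n-2)!}\le(n-1)^{-(n-2)}.
\]
This term therefore contributes at most $(n^n/n!)(n-1)^{-(n-2)}\|G^{(n)}\|_1$. By \eqref{eq:bern} and $T\ge n$, we get $I\le K^n(T/n)^{n-1}$ for an absolute constant $K$. Hence \eqref{eq:smooth} and \eqref{eq:sand} give, for some $K_\rho\ge3$,
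\[
|r(\alpha)-1|\lesssim\frac1T\Bigl\{1+\Bigl(\frac{K_\rho\Theta T}n\Bigr)^{n+\rho}\Bigr\},\qquad n\le T\le\frac1{3\alpha}.
\]
If $K_\rho\Theta\le1$, take $T=\lfloor n/(K_\rho\Theta)\rfloor$. This is admissible by \eqref{eq:Theta}, and it gives $|r(\alpha)-1|\lesssim_\rho\Theta/n$. If $K_\rho\Theta>1$, Theorem~\ref{thm:uniform} gives $|r(\alpha)-1|\lesssim1/n\le K_\rho\Theta/n$.

\subsection{An oscillating perturbation}
We take equal weights. Fix integers $2\le k\le n$ and $N\ge1$, and put $b=1/(6N)$. Choose $k$ disjoint blocks of $m=\lfloor n/k\rfloor$ coordinates each; note that $km\ge n/2$. Write $H_m=\sum_{j\le m}1/j$. Let the following random elements be independent:
\begin{itemize}
\item $\mathbf V_1,\dots,\mathbf V_k$, uniformly random permutations of $(1/(jH_m))_{j\le m}$, so that $|\mathbf V_l|=1$;
\item $W_1,\dots,W_{k-1}$, uniform on $[0,1]$, with sum $\Sigma$;
\item $Z$, uniform on $\{0,1\}$.
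\end{itemize}
Let $\bm\Xi$ equal $W_l\mathbf V_l/k$ on block $l<k$, equal $Zb\mathbf V_k/k$ on block $k$, and vanish elsewhere. Then $\E\Xi_i\le1/(2km)\le1/n$.

Let $\Lambda_0$ be the image of $R^{-2}\dd R\dd\Pr$ under $R\bm\Xi$, plus the measure with density $(1/n-\E\Xi_i)y^{-2}$ on each axis $i$. It is homogeneous, has the marginal tails required in Lemma~\ref{lem:build}, and satisfies $\Lambda_0(|\by|\ge1)=1$. Define $\Lambda$ in the same way, after multiplying $R^{-2}\dd R\dd\Pr$ by $1+(2Z-1)\varphi_R$, where
\[
\varphi_R=1\{1\le R\le4\}\cos\{2\pi N(\Sigma-k/R)\}.
\]
The marginal tails do not change. On the first $k-1$ blocks this is because $\E(2Z-1)=0$. On the last block it is because $\E\varphi_R=0$ for every $R$.

\emph{The gain.} Since $|R\bm\Xi|=R(\Sigma+Zb)/k$,
\[
\Lambda(|\by|\ge1)-1=\frac12\,\E\int_1^4\varphi_R\,1\{\Sigma<k/R\le\Sigma+b\}\frac{\dd R}{R^2}.
\]
Where the indicator is one, $\varphi_R\ge1/2$. With probability $1/2$ we have $\Sigma\ge(k-1)/2$, and then $(\Sigma,\Sigma+b]\subset[k/4,k]$. Substituting $s=k/R$ gives
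\begin{equation}\label{eq:gain}
\Lambda(|\by|\ge1)-1\ge\frac b{8k}=\frac1{48Nk}.
\end{equation}

\emph{The discrepancy.} Given $\bx$, let $\zeta_l=(k/R)\min_ix_i/V_{l,i}$, where $i$ runs over block $l$. Then
\[
(\Lambda-\Lambda_0)(\by\not\le\bx)=\frac12\int_1^4\E\Bigl[\varphi_R\,1\{\zeta_k<b\}\prod_{l<k}1\{W_l\le\zeta_l\}\Bigr]\frac{\dd R}{R^2}.
\]
Condition on the $\mathbf V_l$ and write the cosine as the real part of a complex exponential. The expectation over the $W_l$ then factorizes, and each factor satisfies
\[
\Bigl|\int_0^{\min(1,\zeta_l)}e^{2\pi\mathrm iNu}\dd u\Bigr|\le\frac{1\{\zeta_l<1\}}{\pi N}.
\]
Blocks $1$ and $k$ are independent, so
\begin{equation}\label{eq:disc}
|(\Lambda-\Lambda_0)(\by\not\le\bx)|\le\tfrac12(\pi N)^{1-k}\sup_{1\le R\le4}\Pr(\zeta_1<1)\,\Pr(\zeta_k<b).
\end{equation}

\subsection{Lower bounds}
\emph{Case (a).} Take $k=\max\{2,\lfloor\log(1/\delta)\rfloor\}$. Then $k\le n$ and $\delta\ge e^{-k-1}$. We have $\Pr(V_{l,i}>v)\le1/(vmH_m)$. With $\sigma=\sum_i1/(nx_i)$, a union bound gives, for $R\le4$,
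\[
\Pr(\zeta_l<1)\le\frac{4n\sigma}{kmH_m}\le\frac\sigma{\sigma_0},\qquad\sigma_0=\frac{H_m}8.
\]
Thus the right side of \eqref{eq:disc} is at most $\frac12(\pi N)^{1-k}\min(1,\sigma/\sigma_0)^2$.

Since $H_m\ge\max\{1,\log(n/k)\}$, we have $h\le2kH_m$, that is, $\sigma_0\ge h/(16k)$. By \eqref{eq:conc},
\[
\sigma\eta(\alpha\sigma)\ge\min(1,\sigma/\sigma_0)^2\,\sigma_0\eta(\alpha\sigma_0)\ge\min(1,\sigma/\sigma_0)^2\,\frac{e^{-k-1}}{(16k)^2}.
\]
So \eqref{eq:hyp} holds for all $k\ge2$ when $N$ is a sufficiently large absolute constant. Lemma~\ref{lem:build} and \eqref{eq:gain} give $\mathcal E_n(\alpha,1)\ge1/(48Nk)-2\alpha$. As $k\le\max\{2,\log(1/\alpha)\}$, this is $\gtrsim1/k$ when $\alpha_0$ is small enough. This proves (a). The same argument with $k=2$ shows that $\mathcal E_n(\alpha,1)\gtrsim1$ in case (b).

\emph{Case (c).} Take $k=n$, so that $m=1$, and $N=\lceil1/\Theta\rceil$. Then $N^n\eta(\alpha N)\ge1$. The right side of \eqref{eq:disc} vanishes unless $nx_n<4b$, in which case $\sigma\ge N$. Then
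\[
\tfrac12(\pi N)^{1-n}\le\tfrac16N^{1-n}\le\tfrac16N\eta(\alpha N)\le\tfrac16\sigma\eta(\alpha\sigma).
\]
Lemma~\ref{lem:build} and \eqref{eq:gain} give $\mathcal E_n(\alpha,1)\ge\Theta/(96n)-2\alpha$. By \eqref{eq:Theta}, this is $\gtrsim\Theta/n$ when $\alpha_0$ is small enough.

\emph{Case (b).} We already know that $\mathcal E_n(\alpha,1)\gtrsim1$. It is therefore enough to find a copula in $\mathscr C_n(\eta)$ with $r(\alpha)\gtrsim\min(\delta,1/\alpha)$.

Put $\beta=\min(1,\alpha H_n/2)$ and $t=\beta\eta(\beta)/4$. With probability $t$, draw the $P_i$ independently and uniformly from $(0,\beta)$. Otherwise draw them independently from the density $\{1-(t/\beta)1_{(0,\beta)}\}/(1-t)$ on $(0,1)$. Each $P_i$ is uniform. If independent events have probabilities summing to $s$, the probability of their union falls short of $s$ by at most $\min(s,s^2/2)$. Hence, for $|\bu|\le1$,
\[
0\le|\bu|-D(\bu)\le\frac{t|\bu|}\beta\min\Bigl(1,\frac{|\bu|}\beta\Bigr)+\frac{|\bu|^2}{2(1-t)}\le\Bigl(\frac14+\frac23\Bigr)|\bu|\eta(|\bu|).
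\]
So the copula lies in $\mathscr C_n(\eta)$, with $\ell(\bu)=|\bu|$.

Let $U_{(1)}\le\dots\le U_{(n)}$ be uniform order statistics. Then $\E\sum_jU_{(j)}/j^2=H_n/(n+1)$, and by Cauchy--Schwarz $(\sum_j1/U_{(j)})(\sum_jU_{(j)}/j^2)\ge H_n^2$. Markov's inequality shows that $n^{-1}\sum_j1/U_{(j)}\ge H_n/2$ with probability at least $1/2$. Thus the test rejects with probability at least $1/2$ in the first mixture component. Since $H_n\ge h/2$,
\[
r(\alpha)\ge\frac{\beta\eta(\beta)}{8\alpha}\gtrsim\min(\delta,1/\alpha).
\]

\emph{The threshold.} If $\delta\to0$, then $\mathcal E_n(\alpha,1)\to0$ by Theorem~\ref{thm:uniform}. Suppose instead that $\delta$ is bounded away from zero along a sequence $\alpha\to0$. Then $n\to\infty$ along this sequence, so (a) or (b) eventually applies, and $\mathcal E_n(\alpha,1)$ is bounded away from zero.\qed

\section{Proof of Corollary~\ref{cor:F}}
Let $X_i^0=\max(1,nw_i/P_i)^p$ be the Pareto transform, and fix $\tau\in(0,1/4)$. We have $Q_F(1-u)\sim(c/u)^p$ as $u\to0$, and $Q_F(1-u)$ is bounded for $u$ bounded away from zero. So there is a constant $K$, depending only on $F$ and $\tau$, such that
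\[
|X_i-c^pX_i^0|\le\tau c^pX_i^0+K.
\]
The same inequality holds for the averages over $i$. The critical value $Q_F(1-\alpha n^{\gamma-1})$ is asymptotic to $c^p(n^{1-\gamma}/\alpha)^p$ and tends to infinity, uniformly in $n$. For small $\alpha$, the rejection region therefore lies between those of the Pareto test at levels $(1-2\tau)\alpha$ and $(1+2\tau)\alpha$. Apply Theorem~\ref{thm:uniform} at these two levels, and let $\tau\to0$.

The standard Cauchy combination test rejects when $n^{-1}\sum_i\cot(\pi P_i)\ge\cot(\pi\alpha)$. Since $\cot(\pi u)\le1/(\pi u)$ on $(0,1)$, the harmonic mean p-value is then at most $\tan(\pi\alpha)/\pi\sim\alpha$. Theorem~\ref{thm:uniform} completes the proof.\qed

\end{document}
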